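\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[textwidth=17cm,textheight=24cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{assumptionA}{A-\hspace{-1.2mm}}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}

\begin{document}

\title{The Exact Rate of Convergence of Tamed Milstein Schemes\\ for SDEs Driven by L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the strong rate of the tamed Milstein scheme of Kumar and Sabanis. If the drift grows with degree $\rho$ and the data have $p$ moments, then for $0<q\le p$ the $q$th moment of the maximal error is $O(n^{-\alpha})$, where $\alpha=\min\{q,2,(p-q)/(2\rho)\}$. Each of the three exponents is sharp. In particular, the $\mathcal L^2$ order is exactly one when $p\ge4\rho+2$, and no smaller $p$ suffices. The jump intensity may be infinite, and for equations driven by a L\'evy process every $p>0$ is allowed. The same method gives explicit schemes of every order when the drift, diffusion and jump coefficients all grow super-linearly.
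\end{abstract}

\section{Introduction}
Prices, insurance reserves and population sizes change through sudden events as well as through small fluctuations. Stochastic differential equations (SDEs) driven by L\'evy noise describe both effects, and their solutions nearly always have to be computed numerically. For globally Lipschitz coefficients, the theory of such computations is presented in \cite{PBL}.

When the drift grows super-linearly, the explicit Euler scheme can have unbounded moments \cite{HJK11}. Taming the drift removes this defect \cite{HJK12}. For Brownian noise, tamed schemes of order $1$ and $1.5$ are given in \cite{WG} and \cite{SZ}, and projected schemes in \cite{BIK}. For L\'evy noise, the tamed Euler scheme is studied in \cite{DKS}, and the tamed Milstein scheme is due to Kumar and Sabanis \cite{KS}. Their main theorem concerns a finite jump intensity and a drift whose second derivative grows with degree $\chi$. It states that
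\begin{equation}\label{eq:KS}
\sup_{0\le t\le T}E|x_t-x_t^n|^2\le Kn^{-1-\frac2{2+\delta}},\qquad \frac4{p-2}<\delta<1,
\end{equation}
when the data have $p\ge6\chi+12$ moments.

Kumar \cite{K} later admitted super-linear diffusion coefficients. Biswas, Kumar, Reisinger and Schwarz \cite{BKRS} admitted super-linear jump coefficients and dependence on the law. Both papers assume a finite intensity and many moments, and obtain an $\mathcal L^2$ order arbitrarily close to one. Order one is reached in \cite{KLS} on adaptive grids that contain all jump times. For scalar globally Lipschitz equations driven by a Wiener process and a Poisson process, \cite{PSS} proves that a Milstein scheme has $\mathcal L^q$ order at least $2/q$ for $q\ge2$. Noise with only $p>0$ moments is treated in \cite{AKP} by an Euler-type splitting scheme that uses the exact flow of the drift; the rate found there is, like ours, a minimum of three terms. The authors of \cite{AKP} conjecture that the results on tamed schemes, including those of \cite{KS}, extend to every $p>0$.

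In this article we find the exact rate of the scheme of \cite{KS} as a function of $p$, $q$ and $\chi$. As a special case, \eqref{eq:KS} improves to
\[
E\sup_{0\le t\le T}|x_t-x_t^n|^2\le Kn^{-2}\qquad\text{for }p\ge4\chi+10,
\]
and this condition on $p$ cannot be weakened. We allow infinite intensity, and we prove the extension to all $p>0$ for this scheme. We also construct schemes of arbitrary order, a possibility announced without proof in \cite{KS,K}.

The proofs use no moment of the tamed scheme beyond order $\max(q,2)$. We stop the solution and the scheme when either leaves a ball, as in \cite{HMS}, and bound the error in terms of their running maximum. The sharp threshold comes from the fact that a one-sided Lipschitz drift must be dissipative wherever it is large.

Throughout, $|\cdot|$ is the Euclidean or Hilbert--Schmidt norm, $xy$ is the inner product, $Df$ is the derivative of $f$ in $x$, and $V(x):=1+|x|$. We put $h:=1/n$, $t_k:=kh$ and $\kappa(t):=\lfloor nt\rfloor/n$, and write $E_k$ for conditional expectation given $\mathscr F_{t_k}$. The constant $K$ may change from line to line and never depends on $n$.

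\section{Main Results}
Let $w$ be an $m$-dimensional Wiener process and $N$ a Poisson random measure with intensity $\nu(dz)dt$, where $(Z,\mathscr Z,\nu)$ is $\sigma$-finite. Let $\xi$ be an $\mathbb R^d$-valued random variable. We take $\xi,w,N$ independent, use the augmented filtration $(\mathscr F_t)$ that they generate, and put $\tilde N(dt,dz):=N(dt,dz)-\nu(dz)dt$. Without loss of generality, the horizon $T$ is an integer. We consider
\begin{equation}\label{eq:sde}
x_t=\xi+\int_0^tb(x_s)ds+\int_0^t\sigma(x_s)dw_s+\int_0^t\!\int_Z\gamma(x_s,z)\tilde N(ds,dz),
\end{equation}
where the coefficients are measurable and continuously differentiable in $x$. Left limits are understood in all stochastic integrands. We set $U:=\sup_{t\le T}V(x_t)$.

Fix $q>0$ and let $r:=\max(q,2)$. For a pair $g=(g',g'')$ with $g'\in\mathbb R^{d\times m}$ and $g'':Z\to\mathbb R^d$, define
\[
|g|_2^2:=|g'|^2+\int_Z|g''|^2d\nu,\qquad \|g\|:=|g|_2+\Big(\int_Z|g''|^rd\nu\Big)^{1/r}.
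\]
We abbreviate $\int g'_sdw_s+\iint g''_s(z)\tilde N(ds,dz)$ by $\int g_sdM_s$. With $G(x):=(\sigma(x),\gamma(x,\cdot))$, equation \eqref{eq:sde} reads $dx_t=b(x_t)dt+G(x_t)dM_t$.

In the following assumptions, $L,\chi>0$ are constants and $x,\bar x\in\mathbb R^d$ are arbitrary.

\begin{assumptionA} $E|\xi|^p<\infty$. \end{assumptionA}
\begin{assumptionA} $(x-\bar x)(b(x)-b(\bar x))\le L|x-\bar x|^2$, \ $\|G(x)-G(\bar x)\|\le L|x-\bar x|$ \ and \ $\|G(0)\|\le L$. \end{assumptionA}
\begin{assumptionA} $\|\partial_iG(x)-\partial_iG(\bar x)\|\le L|x-\bar x|$ for $i=1,\dots,d$. \end{assumptionA}
\begin{assumptionA} $\int_Z|\gamma(x,z)|^p\nu(dz)\le L(1+|x|^p)$. \end{assumptionA}
\begin{assumptionA} $|Db(x)-Db(\bar x)|\le L(1+|x|^\chi+|\bar x|^\chi)|x-\bar x|$. \end{assumptionA}

For $q\le2$ and $\nu(Z)<\infty$, these are the assumptions of \cite{KS}. Put
\[
\rho:=\chi+2,\qquad \alpha:=\min\Big\{q,\ 2,\ \frac{p-q}{2\rho}\Big\}.
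\]
The tamed Milstein scheme $x^n$ is defined in Section \ref{sec:scheme}.

\begin{thm}\label{thm:main}
Let Assumptions A-1 to A-5 hold with $p\ge\max(q,2)$. Then the scheme \eqref{eq:scheme} satisfies
\[
E\sup_{0\le t\le T}|x_t-x_t^n|^q\le KE\Big[U^q\min\{1,U^{2\rho}/n\}^{\min(q,2)}\Big]\le Kn^{-\alpha}.
\]
\end{thm}

\begin{remark}
For $q=2$ one has $\alpha=2$ exactly when $p\ge4\chi+10$. For $q=p$, the first inequality and dominated convergence show that the error still tends to zero.
\end{remark}

Next let $Z=\mathbb R^l\setminus\{0\}$, let $\nu$ be any L\'evy measure, and let
$J_t:=\int_0^t\int_{|z|\le1}z\tilde N(ds,dz)+\int_0^t\int_{|z|>1}zN(ds,dz)$. For the equation
\begin{equation}\label{eq:levy}
dx_t=b(x_t)dt+\sigma(x_t)dw_t+\gamma_0(x_t)dJ_t,\qquad x_0=\xi,
\end{equation}
second moments are not needed.

\begin{thm}\label{thm:heavy}
Let $b$ satisfy A-5 and the first inequality in A-2, and let $\sigma$ and $\gamma_0$ have bounded, Lipschitz continuous first derivatives. Suppose that $E|\xi|^p+\int_{|z|>1}|z|^p\nu(dz)<\infty$ for some $p>0$. Then the tamed Milstein scheme for \eqref{eq:levy} satisfies
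\[
E\sup_{0\le t\le T}|x_t-x_t^n|^q\le Kn^{-\alpha}\qquad\text{for every }0<q\le p.
\]
\end{thm}

For instance, with stable noise of index $\beta\in(0,2)$ and bounded $\xi$, the scheme has order one in $\mathcal L^q$ for $q<\beta/(2\rho+1)$.

For higher orders we use a joint monotonicity condition. Given $\lambda\ge2$, put
\[
Q_\lambda(a,g):=|a|^{\lambda-2}|g'|^2+\int_Z(|a|+|g''|)^{\lambda-2}|g''|^2d\nu .
\]
We call a family of triples $(a,\beta,g)$, with $a,\beta\in\mathbb R^d$, \emph{$\lambda$-admissible} if there are $\eta>1$ and $L_0\ge0$ such that all its members satisfy
\begin{equation}\label{eq:adm}
2|a|^{\lambda-2}a\beta+\eta(\lambda-1)Q_\lambda(a,g)\le L_0|a|^\lambda .
\end{equation}
For $\lambda=2$ this is the usual condition $2a\beta+\eta|g|_2^2\le L_0|a|^2$. Let $\theta\in\{\frac12,1,\frac32,\dots\}$.

\begin{assumptionA}
The triples $(x-\bar x,b(x)-b(\bar x),G(x)-G(\bar x))$ are $r$-admissible, and the triples $(x,b(x),G(x))$ with $|x|\ge1$ are $p$-admissible.
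\end{assumptionA}
\begin{assumptionA}
The coefficients are of class $C^{2\theta+1}$ in $x$. Their derivatives of orders $0,\dots,2\theta+1$ are bounded by $LV(x)^{\chi_0}$ for $b$ and $\sigma$, and by $\ell(z)V(x)^{\chi_0}$ for $\gamma$. Here $\chi_0>0$ and $\int_Z\ell^\lambda d\nu<\infty$ for all $\lambda\ge2$.
\end{assumptionA}

\begin{thm}\label{thm:high}
There are $\mu$ and $p_0$, depending only on $\theta,q,\chi_0$, with the following property. If A-1, A-6 and A-7 hold with $p\ge p_0$, then the It\^o--Taylor scheme $\hat x^n$ of order $\theta$, projected onto the ball of radius $n^{1/\mu}$, satisfies
\[
E\sup_{0\le t\le T}|x_t-\hat x_t^n|^q\le Kn^{-\theta\min(q,2)}.
\]
\end{thm}

\begin{thm}\label{thm:sharp}
For no values of $p,q,\chi$ can the exponent $\alpha$ in Theorem \ref{thm:main} or \ref{thm:heavy} be increased. For $q\ge2$, the exponent $2\theta$ in Theorem \ref{thm:high} cannot be increased. Both statements remain true with the supremum outside the expectation.
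\end{thm}

These four theorems are proved in Sections \ref{sec:rate} to \ref{sec:lower}, respectively.

\begin{remark}
Theorem \ref{thm:sharp} concerns these schemes, in the worst case over the stated classes of equations. We do not claim optimality among all numerical methods, and we have not optimised $p_0$. The schemes contain iterated integrals, whose simulation is a separate question; see \cite{KS,PBL}.
\end{remark}

\subsection{Preliminary Observations}
The upper bound below is the Bichteler--Jacod inequality; see \cite{MR}. The lower bound follows from the Burkholder--Davis--Gundy (BDG) inequality, because $E\langle X\rangle^{\lambda/2}\le KE[X]^{\lambda/2}$ and $\sum|\Delta X|^\lambda\le[X]^{\lambda/2}$ for a locally square integrable martingale $X$.

\begin{lem}\label{lem:BJ}
Let $\lambda\ge2$. For predictable $g$ with $\int_0^T|g_t|_2^2dt<\infty$ almost surely, put
\[
\mathcal N_\lambda(g):=\Big(\int_0^T|g_t|_2^2dt\Big)^{\lambda/2}+\int_0^T\!\int_Z|g_t''|^\lambda d\nu\,dt .
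\]
Then $K^{-1}E\mathcal N_\lambda(g)\le E\sup_{t\le T}|\int_0^tg\,dM|^\lambda\le KE\mathcal N_\lambda(g)$.
\end{lem}

\begin{remark}\label{rem:vector}
Note that $\mathcal N_r(g)\le K\int_0^T\|g_t\|^rdt$. The upper bound in Lemma \ref{lem:BJ} also holds for integrals with values in a Hilbert space \cite{MR}. At a fixed time and with $\lambda=r$, it holds for integrals with values in $L^r(\nu)$, by Fubini's theorem and Minkowski's inequality. We may therefore apply it to integrals whose values are pairs, measured in $\|\cdot\|$.
\end{remark}

The next lemma is a perturbation estimate of a familiar kind; compare \cite{HJ}.

\begin{lem}\label{lem:pert}
Let $da_t=(\beta_t+f_t)dt+(g_t+H_t)dM_t$, where the triples $(a_t,\beta_t,g_t)$ are $\lambda$-admissible for almost all $(t,\omega)$. Then
\[
E\sup_{t\le T}|a_t|^\lambda\le KE\Big[|a_0|^\lambda+\Big(\int_0^T|f_t|dt\Big)^\lambda+\mathcal N_\lambda(H)\Big].
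\]
The same holds between two stopping times, conditionally on the $\sigma$-field of the first.
\end{lem}
\begin{proof}
We may assume that the right side is finite. By localisation, we may also assume that $a^*:=\sup_{t\le T}|a_t|$ lies in $\mathcal L^\lambda$ and that the local martingales below are martingales.

The function $\omega(u)=(|a|+u)^{\lambda-2}u^2$ is increasing, and $\omega(cu)\le c^\lambda\omega(u)$ for $c\ge1$. Hence, for every $\varepsilon>0$,
\[
Q_\lambda(a,g+H)\le(1+\varepsilon)^\lambda Q_\lambda(a,g)+(1+1/\varepsilon)^\lambda Q_\lambda(a,H).
\]
Moreover, $0\le|a+u|^\lambda-|a|^\lambda-\lambda|a|^{\lambda-2}au\le\frac12\lambda(\lambda-1)\omega(|u|)$. Choose $\varepsilon$ with $(1+\varepsilon)^\lambda<\eta$, and apply It\^o's formula to $e^{-\lambda L_0t/2}|a_t|^\lambda$. By \eqref{eq:adm},
\[
|a_t|^\lambda+\int_0^tQ_\lambda(a_s,g_s+H_s)ds\le K(|a_0|^\lambda+P)+X^1_t+X^2_t,
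\]
where $P:=\int_0^T(|a_s|^{\lambda-1}|f_s|+Q_\lambda(a_s,H_s))ds$. The martingale $X^1$ is the part linear in $g+H$, and $X^2$ is the compensated sum of the Taylor remainders at the jumps.

Put $I:=\int_0^TQ_\lambda(a_s,g_s+H_s)ds$. Taking expectations gives $EI\le KE(|a_0|^\lambda+P)$. Also $E\sup|X^2|\le KEI$ and, by the BDG inequality, $E\sup|X^1|\le KE[(a^*)^{\lambda/2}I^{1/2}]$. Thus $E(a^*)^\lambda\le KE(|a_0|^\lambda+P)$. Finally,
\[
P\le(a^*)^{\lambda-1}\int_0^T|f_s|ds+K(a^*)^{\lambda-2}\int_0^T|H_s|_2^2ds+K\int_0^T\!\int_Z|H''_s|^\lambda d\nu\,ds,
\]
and Young's inequality gives the claim. The conditional version has the same proof.
\end{proof}

\begin{remark}\label{rem:U}
Assumptions A-2 and A-4 imply A-6. In the settings of Theorems \ref{thm:main} and \ref{thm:high}, equation \eqref{eq:sde} has a unique solution \cite{GK}. Apply Lemma \ref{lem:pert} with $\lambda=p$, treating the coefficients on $\{|x_t|<1\}$ as the perturbation. This gives $EU^p\le KEV(\xi)^p$.
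\end{remark}

Assumption A-5 implies $|b|\le KV^\rho$ and $|Db|\le KV^{\rho-1}$. The following lemma is a quantitative form of the classical argument for the local boundedness of monotone operators; see \cite{B}.

\begin{lem}\label{lem:diss}
Let A-2 and A-5 hold. There is a constant $K_0$ such that $\psi(x):=K_0V(x)^2-xb(x)$ is non-negative and $|b(x)|^2\le KV(x)^{\rho-1}\psi(x)$ for all $x$.
\end{lem}
\begin{proof}
We may assume $b(x)\ne0$. For $0\le u\le V(x)$, use A-2 with $\bar x=-ub(x)/|b(x)|$. Since $|x-\bar x|\le2V(x)$ and $|b(\bar x)|\le K(1+V(x)^{\rho-2}u^2)$, we get
\[
xb(x)+u|b(x)|\le|x-\bar x||b(\bar x)|+L|x-\bar x|^2\le K_0V(x)^2+K_1V(x)^{\rho-1}u^2 .
\]
Enlarge $K_1$ so that $|b|\le2K_1V^\rho$, and take $u=|b(x)|/(2K_1V(x)^{\rho-1})$.
\end{proof}

\section{Tamed Milstein Scheme}\label{sec:scheme}
Following \cite{KS}, let
\[
b^n(x):=\frac{b(x)}{1+h|b(x)|^2},\qquad\text{so that }|b^n|\le\min(\sqrt n,|b|).
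\]
Write $S_x(a):=G(x+a)-G(x)-DG(x)a$. By A-2 and A-3, $\|S_x(a)\|\le K\min(|a|,|a|^2)$. Fix $Z_0\in\mathscr Z$ with $\nu(Z_0)<\infty$. Set $x_0^n=\xi$ and, for $t\in(t_k,t_{k+1}]$ and $x=x^n_{t_k}$,
\begin{align}
x_t^n&:=x+(t-t_k)b^n(x)+\int_{t_k}^t\Gamma_s\,dM_s,\label{eq:scheme}\\
\Gamma_t&:=G(x)+DG(x)\int_{t_k}^tG(x)dM_s+\int_{t_k}^t\!\int_ZS_x(\gamma(x,z))\big[N(ds,dz)-\one_{Z\setminus Z_0}(z)\nu(dz)ds\big].\notag
\end{align}

\begin{remark}
If $\nu(Z)<\infty$ and $Z_0=Z$, the two components of $\Gamma$ are the coefficients $\tilde\sigma$ and $\tilde\gamma$ of \cite{KS}, so \eqref{eq:scheme} is exactly their scheme. The choice $Z_0=\emptyset$ gives the compensated Milstein scheme with tamed drift.
\end{remark}

\subsection{Moment Bounds}
In this subsection the assumptions of Theorem \ref{thm:main} are in force, and $y:=x^n$.

\begin{lem}\label{lem:step}
Let $t\in(t_k,t_{k+1}]$ and $v:=V(y_{t_k})$. Then
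\[
E_k\|\Gamma_t\|^r\le Kv^r\qquad\text{and}\qquad E_k|y_t-y_{t_k}|^\lambda\le Khv^\lambda\quad\text{for }\lambda\in\{2,r\}.
\]
If $hv^{2\rho}\le1$, then also $E_k\|G(y_t)-\Gamma_t\|^r\le Kv^r(hv^{2\rho})^2$.
\end{lem}
\begin{proof}
We may take $k=0$ and $y_0=x$ deterministic. Write $S=S_x$, $\gamma=\gamma(x,z)$ and $A_t=\int_0^tG(x)dM$. Then
\[
\Gamma_t-G(x)=DG(x)A_t+\int_0^t\!\int_ZS(\gamma)\tilde N(ds,dz)+t\int_{Z_0}S(\gamma)d\nu .
\]
The last term has norm at most $Khv$, because $\nu(Z_0)<\infty$. Remark \ref{rem:vector} gives $E\|\Gamma_t-G(x)\|^r\le Khv^r$. The first two claims follow from this, Lemma \ref{lem:BJ} and $h|b^n|\le\sqrt h$. It also follows that
\begin{equation}\label{eq:step1}
E\|G(y_t)-G(x+A_t)\|^r\le KE|y_t-x-A_t|^r\le K(hv^\rho)^r+Kh^2v^r .
\end{equation}
Next, It\^o's formula for $S(A_t)$ gives
\[
G(x+A_t)-\Gamma_t=\int_0^tDS(A_s)\sigma(x)dw_s+\int_0^t\!\int_Z\big[S(A_s+\gamma)-S(A_s)-S(\gamma)\big]\tilde N(ds,dz)+O(hv^2),
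\]
where the last term collects the time integrals and is bounded in $\|\cdot\|$ by A-3. By A-2 and A-3,
\[
\|\partial_iS(a)\|\le K(1\wedge|a|),\qquad\|S(a+u)-S(a)-S(u)\|\le K(1\wedge|a|)|u|.
\]
Since $E(1\wedge|A_s|)^r\le E|A_s|^2\le Khv^2$, Remark \ref{rem:vector} yields
\begin{equation}\label{eq:step2}
E\|G(x+A_t)-\Gamma_t\|^r\le Kh^2v^{r+2}+K(hv^2)^r .
\end{equation}
If $G$ is not $C^2$, mollify $G$ in the definition of $S$, keeping $A$ and $\gamma$ fixed. The bounds are preserved, and \eqref{eq:step2} follows by Fatou's lemma. When $hv^{2\rho}\le1$, the right sides of \eqref{eq:step1} and \eqref{eq:step2} are at most $Kv^r(hv^{2\rho})^2$.
\end{proof}

\begin{lem}\label{lem:mom}
We have $E\sup_{t\le T}|y_t|^r\le KEV(\xi)^r$. Moreover, let $\tau\le T$ be a stopping time, and let $Y\ge0$ be a random variable with $V(y_{t_k})\le Y$ whenever $t_k<\tau$. Then
\begin{equation}\label{eq:taming}
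E\Big(\int_0^\tau|b(y_{\kappa(t)})-b^n(y_{\kappa(t)})|dt\Big)^r\le Kh^rEY^{r(2\rho+1)}.
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:step} and induction, each $y_{t_k}$ lies in $\mathcal L^r$. Put
\[
a_k:=y_{t_k}+hb^n(y_{t_k}),\qquad\zeta_k:=\int_{t_k}^{t_{k+1}}\Gamma\,dM,\qquad d_k:=\frac{2h\psi(y_{t_k})}{1+h|b(y_{t_k})|^2}\ge0 .
\]
Expanding $|a_k+\zeta_k|^2$ and using $h^2|b^n|^2\le h$ gives
\begin{equation}\label{eq:energy}
|y_{t_{k+1}}|^2+d_k\le|y_{t_k}|^2+KhV(y_{t_k})^2+2a_k\zeta_k+|\zeta_k|^2 .
\end{equation}
By the BDG inequality and Lemmas \ref{lem:BJ} and \ref{lem:step},
\[
E\Big(\sum_{k<j}|\zeta_k|^2\Big)^{r/2}\le KE\sup_{t\le t_j}\Big|\int_0^t\Gamma\,dM\Big|^r\le Kh\sum_{k<j}EV(y_{t_k})^r .
\]
Since $|a_k|\le V(y_{t_k})$, the BDG and Young inequalities give, for $\varepsilon>0$,
\[
E\max_{i\le j}\Big|\sum_{k<i}a_k\zeta_k\Big|^{r/2}\le\varepsilon E\max_{k\le j}V(y_{t_k})^r+K\varepsilon^{-1}E\Big(\sum_{k<j}|\zeta_k|^2\Big)^{r/2}.
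\]
Sum \eqref{eq:energy}, take the maximum and the power $r/2$, and apply Gronwall's lemma. This proves the moment bound on the grid. Between grid points, use $|y_t-y_{\kappa(t)}|\le1+2\sup_{s\le T}|\int_0^s\Gamma\,dM|$.

For \eqref{eq:taming}, multiply \eqref{eq:energy} by $\one_{\{t_k<\tau\}}$ and sum over $k\ge j$. As $E_k\zeta_k=0$ and $E_k|\zeta_k|^2\le KhV(y_{t_k})^2$, we get
\[
E_j\sum_{k\ge j}d_k\one_{\{t_k<\tau\}}\le KE_jY^2\qquad\text{for all }j .
\]
The Garsia--Neveu lemma \cite[Chapter VI]{DM} states that if $c_k\ge0$ are adapted and $E_j\sum_{k\ge j}c_k\le E_jX$ for all $j$, then $E(\sum_kc_k)^\lambda\le\lambda^\lambda EX^\lambda$ for $\lambda\ge1$. Hence $\Sigma:=\sum_kd_k\one_{\{t_k<\tau\}}$ satisfies $E\Sigma^\lambda\le KEY^{2\lambda}$. By Lemma \ref{lem:diss},
\[
|b-b^n|=\frac{h|b|^3}{1+h|b|^2}\le KV^{2\rho-1}\frac{h\psi}{1+h|b|^2}.
\]
So the integral in \eqref{eq:taming} is at most $KhY^{2\rho-1}\Sigma$. H\"older's inequality and the bound on $E\Sigma^\lambda$ with $\lambda=r(2\rho+1)/2$ finish the proof.
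\end{proof}

\begin{remark}
Higher moments of the scheme need not exist. Let $\nu$ be Lebesgue measure on $(0,1)$, and take $b=0$, $\sigma=1$, $\xi=0$ and $\gamma(x,z)=\sin(xz^{-1/5})$. Then A-1 to A-5 hold with $r=2$ and every $p\ge2$. On the first step $\Gamma_t''(z)=z^{-1/5}w_t$, so $E\sup_{t\le h}|x^n_t|^5=\infty$ by Lemma \ref{lem:BJ}. Thus the $p$th moment bound for the scheme used in \cite{KS} needs additional integrability of $D\gamma$, which our proof avoids. The example also shows that, for large $q$, the $L^r(\nu)$ norm cannot simply be dropped from our assumptions.
\end{remark}

\section{Rate of Convergence}\label{sec:rate}
We first prove an estimate that applies to schemes of any order. Fix $\theta,\mu>0$ and put
\[
\Phi(v):=v^r(hv^\mu)^{2\theta},\qquad\Psi(v):=v^q\min\{1,hv^\mu\}^{\theta\min(q,2)}.
\]
Consider a process of the form
\begin{equation}\label{eq:y}
y_t=\xi+\int_0^t\big(b(y_s)-f_s-u_s\big)ds+\int_0^t\big(G(y_s)-H_s\big)dM_s .
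\end{equation}
Let $e_t:=x_t-y_t$ and
\[
W_t:=\sup_{s\le t}\max\{V(x_s),V(y_s)\},\qquad\tau_R:=\inf\{t:W_t>R\},\qquad e_R^*:=\sup_{t\le\tau_R\wedge T}|e_t| .
\]

\begin{lem}\label{lem:local}
Assume the first part of A-6 and the following conditions.
\begin{itemize}
\item[(a)] $|b(x)-b(\bar x)|+\|G(x)-G(\bar x)\|\le K(V(x)+V(\bar x))^{\mu/2}|x-\bar x|$ for all $x,\bar x$.
\item[(b)] For $t\in(t_k,t_{k+1})$, on the event $\{W_{t_k}\le n^{1/\mu}\}$,
\[
E_k\|H_t\|^r+|E_ku_t|^r+h^{r/2}E_k|u_t|^r\le K\Phi(W_{t_k}).
\]
\item[(c)] $E(\int_0^{\tau_R\wedge T}|f_t|dt)^r\le KE\Phi(W_T\wedge R)$ for $1\le R\le n^{1/\mu}$.
\end{itemize}
Then there is $c\in(0,1)$, independent of $n$, such that $R_n:=cn^{1/\mu}$, $\tau:=\tau_{R_n}$ and $e^*:=e^*_{R_n}$ satisfy
\begin{equation}\label{eq:local}
E(e^*)^q+E\big[(U+R_n)^q\one_{\{\tau\le T\}}\big]+R_n^{q-r}E\int_0^T\one_{\{\kappa(t)<\tau\}}\|H_t\|^rdt\le KE\Psi(U).
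\end{equation}
\end{lem}
\begin{proof}
Constants in this proof do not depend on $R$.

\emph{Step 1.} Fix $1\le R\le n^{1/\mu}$ and put $\mathcal E:=E\Phi(W_T\wedge R)<\infty$. We show that
\begin{equation}\label{eq:s1}
E(e_R^*)^r\le K\mathcal E .
\end{equation}
For $t\in(t_k,t_{k+1})$, let $u_t^0:=\one_{\{t_k<\tau_R\}}E_ku_t$ and $u_t^1:=\one_{\{t_k<\tau_R\}}u_t-u_t^0$. On $\{t_k<\tau_R\}$ we have $W_{t_k}\le W_T\wedge R$. Hence (b) gives
\begin{equation}\label{eq:u1}
E\int_0^T\big(|u^0_t|^r+\one_{\{\kappa(t)<\tau_R\}}\|H_t\|^r\big)dt\le K\mathcal E,\qquad E\Big(\int_{t_k}^{t_{k+1}}|u_t^1|dt\Big)^r\le Kh^{r/2}\mathcal E .
\end{equation}
Let $X_t:=E[\int_0^Tu_s^1ds\,|\,\mathscr F_t]$. The integrals of $u^1$ over the $nT$ steps are martingale differences. So $X_0=0$ and, by the BDG and H\"older inequalities, $E\sup_t|X_t|^r\le K\mathcal E$. By the martingale representation theorem for $w$ and $N$ (see \cite{S}), $X_t=\int_0^tF\,dM$ for a predictable $F$. Lemma \ref{lem:BJ} gives $E\mathcal N_r(F)\le K\mathcal E$.

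Define $C_t:=\int_0^tu^1_sds-X_t$. For $t\in[t_k,t_{k+1}]$,
\[
C_t=-E\Big[\int_t^{t_{k+1}}u^1_sds\,\Big|\,\mathscr F_t\Big]=\int_{t_k}^tu^1_sds-(X_t-X_{t_k}).
\]
We use \eqref{eq:u1} in both expressions, in the second after bounding the maximum over $k$ by the sum. Since $r\ge2$, this gives
\begin{equation}\label{eq:C}
E|C_t|^r\le Kh^{r/2}\mathcal E,\qquad E\sup_{t\le T}|C_t|^r\le K\mathcal E .
\end{equation}
Up to time $\tau_R\wedge T$, the process $a:=e-C=x-(y+C)$ satisfies $a_0=0$ and
\[
da_t=\big(b(x_t)-b(y_t)+f_t+u_t^0\big)dt+\big(G(x_t)-G(y_t)+H_t+F_t\big)dM_t .
\]
Set $(\beta_t,g_t):=\one_{\{|C_t|\le R\}}\big(b(x_t)-b(y_t+C_t),\,G(x_t)-G(y_t+C_t)\big)$. The triples $(a_t,\beta_t,g_t)$ are $r$-admissible. For $t<\tau_R$, condition (a) gives
\[
|b(x_t)-b(y_t)-\beta_t|+\|G(x_t)-G(y_t)-g_t\|\le KR^{\mu/2}|C_t|\le Kh^{-1/2}|C_t| .
\]
In the case $|C_t|>R$, this uses $|e_t|\le2R<2|C_t|$. Lemma \ref{lem:pert}, together with (c), \eqref{eq:u1} and \eqref{eq:C}, now proves \eqref{eq:s1}.

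\emph{Step 2.} By right continuity, $W_{\tau_R}\ge R$ on $\{\tau_R\le T\}$. Also $W_{\tau_R\wedge T}\le U+e_R^*$. Therefore $W_T\wedge R\le(U\wedge R)+(e_R^*\wedge R)$, and
\[
\mathcal E\le KE\Phi(U\wedge R)+K(hR^\mu)^{2\theta}E(e_R^*)^r .
\]
If $c$ is small and $R\le R_n$, then \eqref{eq:s1} allows us to absorb the last term. We fix such a $c$, with $c^{\mu\theta}\le1/4$, and obtain
\begin{equation}\label{eq:s2}
E(e_R^*)^r+E\Phi(W_T\wedge R)\le KE\Phi(U\wedge R),\qquad1\le R\le R_n .
\end{equation}

\emph{Step 3.} We bound the first and third terms of \eqref{eq:local}. Both vanish if $R_n<1$, so assume $R_n\ge1$. For $v\le R_n$ we have $R_n^{q-r}\Phi(v)\le\Psi(v)$. Thus \eqref{eq:u1} and \eqref{eq:s2} bound the third term, and also the first when $q\ge2$.

For $q<2$ we argue as in the proof of Lenglart's inequality. Here $r=2$ and $\Phi=\phi^2$, where $\phi(v):=h^\theta v^{1+\mu\theta}$. Put $Y:=\phi(U\wedge R_n)$. We claim that
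\begin{equation}\label{eq:tail}
P(e^*>\varepsilon)\le KE\min\{1,Y/\varepsilon\}^2\qquad\text{for all }\varepsilon>0 .
\end{equation}
For $\varepsilon<\phi(1)$ this is trivial. For $\varepsilon>\phi(R_n)$ it follows from Chebyshev's inequality and \eqref{eq:s2}. Otherwise $\varepsilon=\phi(R)$ with $1\le R\le R_n$, and then $\varepsilon\le R/4$. If $U\le R/2$ and $e^*_R\le\varepsilon$, then $W_{\tau_R\wedge T}<R$, so that $\tau_R>T$ and $e^*=e^*_R\le\varepsilon$. Hence
\[
P(e^*>\varepsilon)\le P(U>R/2)+\varepsilon^{-2}E(e_R^*)^2\le KE\min\{1,U/R\}^{2+2\mu\theta},
\]
which is \eqref{eq:tail}. Integration against $q\varepsilon^{q-1}d\varepsilon$ gives $E(e^*)^q\le KEY^q\le KE\Psi(U)$.

\emph{Step 4.} On $\{\tau\le T\}$ we have $R_n\le U+e^*$. If $U\ge R_n/2$, then $(U+R_n)^q\le K\Psi(U)$. Otherwise $U+R_n\le3e^*$. This bounds the second term of \eqref{eq:local}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
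We apply Lemma \ref{lem:local} to $y=x^n$ with $\theta=1$ and $\mu=2\rho$. Condition (a) follows from A-2 and A-5. For $t\in(t_k,t_{k+1})$, put $v:=W_{t_k}$, $\Delta_t:=y_t-y_{t_k}$ and $\varrho_t:=b(y_t)-b(y_{t_k})-Db(y_{t_k})\Delta_t$. Then \eqref{eq:y} holds with $H_t:=G(y_t)-\Gamma_t$ and
\[
u_t:=Db(y_{t_k})\Delta_t+\varrho_t\one_{\{V(y_t)\le2v\}},\qquad f_t:=b(y_{t_k})-b^n(y_{t_k})+\varrho_t\one_{\{V(y_t)>2v\}} .
\]

On $\{V(y_t)\le2v\}$, A-5 gives $|\varrho_t|\le Kv^{\rho-2}|\Delta_t|^2\le Kv^{\rho-1}|\Delta_t|$. Also $|E_k\Delta_t|\le Khv^\rho$. By Lemma \ref{lem:step},
\[
|E_ku_t|^r\le K(hv^{2\rho-1})^r,\qquad h^{r/2}E_k|u_t|^r\le Kh(hv^{2\rho})^{r/2}.
\]
When $hv^{2\rho}\le1$, both are at most $K\Phi(v)$, and so is $E_k\|H_t\|^r$ by the same lemma. This proves (b).

If $V(y_t)>2v$ and $t<\tau_R$, the running maximum has at least doubled during the step. Hence
\[
|\varrho_t|\le KW_t^\rho\le K\big[(W_{t_{k+1}}\wedge R)^\rho-(W_{t_k}\wedge R)^\rho\big].
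\]
The sum over $k$ telescopes, so this part of $f$ has integral at most $Kh(W_T\wedge R)^\rho$ over $[0,\tau_R\wedge T]$. For the other part, use \eqref{eq:taming} with $Y=W_T\wedge R$. Since $h^rY^{r(2\rho+1)}\le\Phi(Y)$, condition (c) follows. Thus \eqref{eq:local} holds.

It remains to control the scheme after $\tau$. On $\{\tau\le T\}$, let $\bar\tau$ be the first grid point not smaller than $\tau$, and let $\zeta:=E[\int_\tau^{\bar\tau}\|H_t\|^rdt\,|\,\mathscr F_\tau]$. On $[\tau,\bar\tau]$, apply Lemma \ref{lem:pert} to $y$ with the $r$-admissible triples $(y_t,0,G(y_t)-G(0))$. The perturbations are $b^n(y_{\kappa(t)})$, whose integral is at most one, and $G(0)-H_t$. From $\bar\tau$ on, apply Lemma \ref{lem:mom} to the restarted scheme. This gives
\[
E\Big[\sup_{\tau\le t\le T}|y_t|^r\,\Big|\,\mathscr F_\tau\Big]\le K\big(V(y_\tau)^r+\zeta\big).
\]
Now $V(y_\tau)\le U+e^*$ and $\zeta^{q/r}\le R_n^q+R_n^{q-r}\zeta$. Moreover, $\kappa(t)<\tau$ for $t\in(\tau,\bar\tau)$. Jensen's inequality and \eqref{eq:local} therefore give
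\[
E\Big[\one_{\{\tau\le T\}}\sup_{\tau\le t\le T}|y_t|^q\Big]\le KE\Psi(U).
\]
Since $\sup_{t\le T}|e_t|\le e^*+\one_{\{\tau\le T\}}(U+\sup_{\tau\le t\le T}|y_t|)$, the first inequality of the theorem follows. For the second, note that $\Psi(U)\le h^\alpha U^{q+2\rho\alpha}\le h^\alpha U^p$, and use Remark \ref{rem:U}.
\end{proof}

\section{Heavy-Tailed Case}\label{sec:heavy}
The tamed Milstein scheme for \eqref{eq:levy} is \eqref{eq:scheme} with $\gamma(x,z)=\gamma_0(x)z$ and $Z_0=\{|z|>1\}$, where the jumps in $Z_0$ are left uncompensated in the integrals against $M$. The integrands of these integrals are linear in $z$, so they are simply integrals against $w$ and $J$. We reduce Theorem \ref{thm:heavy} to Theorem \ref{thm:main} by changing the law of the large jumps.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:heavy}}]
Put $p':=pr/q\ge r$ and $\delta:=p'-p\ge0$. Let $\Pi$ be the finite set of points $(t,z)$ of $N$ in $[0,T]\times Z_0$, and put
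\[
\Lambda:=V(\xi)\prod_{(t,z)\in\Pi}|z|,\qquad\mathcal S:=\sup_{t\le T}|x_t-x_t^n| .
\]
Then $E\Lambda^p=EV(\xi)^p\exp\big(T\int_{Z_0}(|z|^p-1)d\nu\big)<\infty$.

Define a second law $P'$ for the independent data. The laws of $w$ and of the small jumps are unchanged. The law of $\xi$ is weighted by a multiple of $V^{-\delta}$. The large jumps have the finite, symmetric intensity
\[
\nu'(dz):=|z|^{-\delta}\big(\nu(dz)+\nu(-dz)\big),\qquad z\in Z_0 .
\]
Given $(\xi,\Pi)$, the solution and the scheme are constructed from $w$ and the small jumps by interlacing. Hence the conditional expectation of $\mathcal S^r$ is the same function of $(\xi,\Pi)$ under $P$ and $P'$. For a Poisson process $\Pi$ with finite intensity measure $\pi$ and a function $F\ge0$, one has $EF(\Pi)=e^{-|\pi|}\sum_j\frac1{j!}\int F\,d\pi^{\otimes j}$. Since $|z|^{-\delta}\nu\le\nu'$ on $Z_0$, it follows that
\begin{equation}\label{eq:tilt}
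E[\mathcal S^r\Lambda^{-\delta}]\le KE'\mathcal S^r .
\end{equation}

Under $P'$ the data have $p'$ moments. Moreover, $\int_{Z_0}z\,\nu'(dz)=0$, so compensating the large jumps does not change any integral that is linear in $z$. Thus, under $P'$, the equation and the scheme are exactly \eqref{eq:sde} and \eqref{eq:scheme}, and A-1 to A-5 hold with exponent $p'$. Theorem \ref{thm:main} gives
\[
E'\mathcal S^r\le Kn^{-\min\{2,(p'-r)/(2\rho)\}}=Kn^{-\alpha r/q}.
\]
If $q\ge2$, then $\delta=0$ and we are done. If $q<2$, then $\delta q/(2-q)=p$. H\"older's inequality and \eqref{eq:tilt} give
\[
E\mathcal S^q\le\big(E[\mathcal S^2\Lambda^{-\delta}]\big)^{q/2}\big(E\Lambda^p\big)^{1-q/2}\le Kn^{-\alpha}.\qedhere
\]
\end{proof}

\section{Higher Order Case}\label{sec:high}
We recall the compensated It\^o--Taylor scheme; see \cite{PBL}. Let
\begin{gather*}
\mathsf L^j\varphi:=D\varphi\,\sigma^{(j)}\quad(1\le j\le m),\qquad\mathsf L^*\varphi(x,z):=\varphi(x+\gamma(x,z))-\varphi(x),\\
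\mathsf L^0\varphi:=D\varphi\,b+\frac12\sum_{j=1}^mD^2\varphi(\sigma^{(j)},\sigma^{(j)})+\int_Z\big(\mathsf L^*\varphi-D\varphi\,\gamma\big)d\nu ,
\end{gather*}
where $\sigma^{(j)}$ is the $j$th column of $\sigma$. For a word $\bj=(j_1,\dots,j_i)$ in the letters $0,1,\dots,m,*$, put $\mathsf L^\bj:=\mathsf L^{j_1}\cdots\mathsf L^{j_i}$, each $*$ carrying its own mark. Let $I_\bj$ be the corresponding iterated integral against $dt$, $dw^j$ and $\tilde N$, with $j_1$ innermost. The weight $|\bj|$ is the length of $\bj$ plus its number of zeros.

For a starting point $x$, define
\[
\mathcal T_k\varphi(t):=\sum_{|\bj|<k}I_\bj[\mathsf L^\bj\varphi(x)]_t .
\]
Let $\Gamma:=\mathcal T_{2\theta}G$. Let $B$ be $\mathcal T_{2\theta}b$ with those terms of weight $2\theta-1$ deleted that contain a non-zero letter. One step of the scheme of order $\theta$ is
\[
Y_t(x):=x+\int_0^tB_sds+\int_0^t\Gamma_sdM_s,\qquad0\le t\le h .
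\]
Let $Y^k$ be the same map built from the noise after $t_k$, and let $\pi_n$ be the projection onto $\{|x|\le n^{1/\mu}\}$. In the manner of \cite{BIK}, set
\[
\hat x^n_0:=\pi_n(\xi),\qquad\hat x^n_t:=\pi_n\big(Y^k_{t-t_k}(\hat x^n_{t_k})\big)\quad\text{for }t\in(t_k,t_{k+1}] .
\]

\begin{lem}\label{lem:taylor}
There are $c_1$ and $p_1$, depending only on $\theta,q,\chi_0$, such that under A-6 and A-7 with $p\ge p_1$, for all $x$ and $t\le h$,
\[
E\|G(Y_t)-\Gamma_t\|^r+|E(b(Y_t)-B_t)|^r+h^{r/2}E|b(Y_t)-B_t|^r\le Kh^{2\theta}V(x)^{c_1}.
\]
\end{lem}
\begin{proof}
Here $c$ denotes exponents depending only on $\theta,q,\chi_0$, and $\lambda\in[2,2r]$. Let $X$ solve \eqref{eq:sde} with $X_0=x$. Every moment of $X$ used below has order bounded in terms of $\theta,q,\chi_0$. For $p_1$ large, Remark \ref{rem:U} therefore bounds it by $KV(x)^c$.

Write the differences in $\mathsf L^*$ and $\mathsf L^0$ in the integral form of Taylor's formula. Induction on the length of $\bj$ then shows the following, for $|\bj|\le2\theta+1$ and $\varphi\in\{b,\sigma\}$. The derivatives of $\mathsf L^\bj\varphi$ of orders $0,\dots,2\theta+1-|\bj|$ are continuous and bounded by
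\[
KV(x)^c\prod_i\ell(z_i)(1+\ell(z_i))^c,
\]
where the $z_i$ are the marks of $\bj$. For $\varphi=\gamma(\cdot,z)$ there is a further factor $\ell(z)$. The function $\ell(1+\ell)^c$ has finite $\nu$-moments of all orders at least two. In particular, $Y_t$ has moments of all orders, with polynomial bounds in $x$.

For $1\le k\le2\theta$, repeated use of It\^o's formula expresses $\varphi(X_t)-\mathcal T_k\varphi(t)$ as a finite sum of integrals $I_\bj[\mathsf L^\bj\varphi(X)]_t$ with $|\bj|\in\{k,k+1\}$. By Lemma \ref{lem:BJ} and Minkowski's inequality, each stochastic integration contributes a factor $Kh$ to the $\lambda$th moment. Each time integration contributes $h^\lambda\le h^2$. Hence
\begin{equation}\label{eq:rem}
E|\varphi(X_t)-\mathcal T_k\varphi(t)|^\lambda\le Kh^kV(x)^c,
\end{equation}
with a further factor $\ell(z)^\lambda$ for $\varphi=\gamma(\cdot,z)$. This is also true for $k=0$.

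The deleted terms in $B$ have mean zero, and their $\lambda$th moments are at most $Kh^{2\theta-1}V(x)^c$. So \eqref{eq:rem} gives
\begin{equation}\label{eq:X}
\begin{split}
E\|G(X_t)-\Gamma_t\|^r+|E(b(X_t)-B_t)|^r&\le Kh^{2\theta}V(x)^c,\\
E|b(X_t)-B_t|^\lambda&\le Kh^{2\theta-1}V(x)^c .
\end{split}
\end{equation}
One more integration, using \eqref{eq:rem} and \eqref{eq:X}, gives $E|X_t-Y_t|^\lambda\le Kh^{2\theta+1}V(x)^c$. Take $\lambda=r(2\theta+1)/(2\theta)$. By A-7 and H\"older's inequality,
\[
E\big(|b(X_t)-b(Y_t)|+\|G(X_t)-G(Y_t)\|\big)^r\le KV(x)^c\big(E|X_t-Y_t|^\lambda\big)^{r/\lambda}\le Kh^{2\theta}V(x)^c .
\]
Together with \eqref{eq:X} and $r\ge2$, this proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:high}}]
Choose $\mu\ge2\chi_0$ with $r+2\theta\mu\ge c_1$, and put $p_0:=\max(p_1,r+2\theta\mu)$. Let $y$ be the scheme without projection, started at $\xi$. It has the form \eqref{eq:y} with $f=0$, $u=b(y)-B$ and $H=G(y)-\Gamma$. By A-7 and Lemma \ref{lem:taylor}, Lemma \ref{lem:local} applies.

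Before $\tau$ the projection is inactive, so $\hat x^n=y$ there. At all times $|\hat x^n_t|\le R_n/c$. Hence
\[
\sup_{t\le T}|x_t-\hat x_t^n|\le e^*+(U+R_n/c)\one_{\{\tau\le T\}} .
\]
By \eqref{eq:local}, the $q$th moment of the right side is at most $KE\Psi(U)\le Kh^{\theta\min(q,2)}EU^{p_0}$. Remark \ref{rem:U} completes the proof.
\end{proof}

\begin{remark}
The leading term $b(x)$ of $B$ may be replaced by the tamed drift $b(x)/(1+h^\theta|b(x)|^{2\theta})$ suggested in \cite{KS}. This changes $B$ by at most $h^\theta|b(x)|^{2\theta+1}$, so Lemma \ref{lem:taylor} and Theorem \ref{thm:high} remain valid.
\end{remark}

\section{Lower Bounds}\label{sec:lower}
Each term in $\alpha$ is attained by a scalar equation on $[0,1]$.

\begin{example}[The exponent $q$]\label{ex:1}
Let $b=1$, $\sigma=\gamma=0$ and $\xi=0$. Then $x_1-x_1^n=1/(n+1)$.
\end{example}

\begin{example}[The exponents $2$ and $2\theta$]\label{ex:2}
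Let $\nu$ be the unit mass at $z=1$, and take $b=\sigma=0$, $\gamma(x,z)=xz$ and $\xi=1$. Then $x_1=2^{N_1}e^{-1}$, where $N_t$ counts the jumps. The tamed Milstein scheme corresponds to $\theta=1$ in what follows.

One step of the scheme of order $\theta$ multiplies the state by $\sum_{i=0}^{2\theta}I_i$, where $I_i$ is the $i$-fold iterated integral of $N_t-t$ over the step. On a step without jumps, this factor is $1-h+O(h^2)$. On a step with $j:=2\theta+1$ jumps, it is
\[
\sum_{i=0}^{j-1}\binom ji+O(h)=2^j-1+O(h),
\]
uniformly in the jump times.

The event that there are exactly $j$ jumps in $[0,1]$, all in one step, has probability $e^{-1}n^{-2\theta}/j!$. On this event the scheme stays bounded, so the projection is inactive for large $n$. The error at time $1$ is then $e^{-1}+O(h)$. Hence its $q$th moment is at least $n^{-2\theta}/K$ for large $n$, for every $q>0$.
\end{example}

\begin{example}[The exponent $(p-q)/(2\rho)$]\label{ex:3}
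Let $b(x)=-|x|^{\rho-1}x$ and $\sigma=\gamma=0$. Let $P(\xi>u)=u^{-p}(1+\log u)^{-2}$ for $u\ge1$, so that $E|\xi|^p<\infty$. Put $R:=n^{1/(2\rho)}$ and $t:=R^{1-\rho}\le1$. Then
\[
x_t=\big(\xi^{1-\rho}+(\rho-1)t\big)^{-1/(\rho-1)}\le R,\qquad|x_t^n-\xi|\le t\sqrt n=R .
\]
On $\{\xi>3R\}$ we therefore have $x_t^n-x_t\ge R$. Hence
\[
E|x_t-x_t^n|^q\ge R^qP(\xi>3R)\ge\frac{n^{-(p-q)/(2\rho)}}{K(1+\log n)^2}.
\]
Only the bound $|b^n|\le\sqrt n$ was used, so every taming at this level has the same limitation.
\end{example}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
The three examples satisfy the assumptions of Theorem \ref{thm:heavy}, and those of Theorem \ref{thm:main} when $p\ge2$. They exclude exponents larger than $q$, $2$ and $(p-q)/(2\rho)$, respectively. Example \ref{ex:2} also satisfies the assumptions of Theorem \ref{thm:high}, and it excludes exponents larger than $2\theta$.
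\end{proof}

\end{document}
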